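\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\def\IP{\mathbb{P}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\tM{\widetilde{\mathcal M}}
\def\tV{\widetilde{\mathcal V}}
\def\tN{\widetilde N}
\def\End{\operatorname{End}}

\begin{document}

\title{Target Space Dualities of Heterotic GUTs: Exact Spectra and Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Target space dual heterotic $(0,2)$ models are conjectured to have the same charged matter and the same number of singlets in their geometric phases. For the duality that introduces an additional $U(1)$ we derive, under explicit vanishing conditions, exact formulas for the difference of the two spectra. They prove that generations, antigenerations and singlets agree for smooth stable pairs of exact monads of any rank, when the initial base is a complete intersection in projective space. They also show that the conjecture is false in general. We construct smooth, anomaly free and stable pairs with gauge group $E_6$, where the singlets differ, and with gauge group $SO(10)$, where the charged matter differs as well.
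\end{abstract}
\maketitle

\section{Introduction}

A Calabi-Yau threefold $\cM$ with a stable $SU(n)$ bundle $\cV$ satisfying $c_2(\cV)=c_2(T_\cM)$ defines a heterotic grand unified theory. For $n=3,4,5$ its gauge group is $E_6$, $SO(10)$, $SU(5)$. At large radius the charged matter is counted by the cohomology of $\Lambda^k\cV$, and the singlets by
\[
n_{\mathbf 1}(\cM,\cV)=h^{1,1}(\cM)+h^{2,1}(\cM)+h^1(\cM,\End\cV)\,.
\]
Many such models are geometric phases of a $(0,2)$ gauged linear sigma model (GLSM) \cite{Wi}. Distler and Kachru \cite{DK} noticed that in a non-geometric phase the equations of $\cM$ can be traded for maps defining $\cV$. This produces a second model $(\tM,\tV)$, see also \cite{CDG}. The conjecture that grew out of \cite{Bl,BR,Ra} is that, at generic points,
\begin{align}
h^i(\cM,\Lambda^k\cV)&=h^i(\tM,\Lambda^k\tV)\,,\label{conj1}\\
n_{\mathbf 1}(\cM,\cV)&=n_{\mathbf 1}(\tM,\tV)\,.\label{conj2}
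\end{align}

Rahn \cite{Ra} tested \eqref{conj2}, and \eqref{conj1} for $k=1$, in one example for each gauge group. The scan of Blumenhagen and Rahn \cite{BR} found agreement for most of about $80{,}000$ models. It also recorded mismatches, but it did not establish that the duals were smooth or stable. Anderson and Feng \cite{AF} compared potentials in examples. The closest work is that of Anderson, Brodie and Gray \cite{ABG}, who explain the duality by a conifold transition involving five-branes. They match the bundle moduli at a singular sheaf and observe in examples that smoothing it removes equally many moduli on both sides. A moduli map was proposed in \cite{AGPS} and tested on Yukawa couplings in examples. We know of no earlier proof of \eqref{conj2} for a general class of smooth bundles, and of no verified counterexample.

We treat the duality with an additional $U(1)$, which is the one used for the $SO(10)$ and $SU(5)$ models of \cite{Ra}. In section \ref{sec2} we compute the difference of the two spectra in terms of the middle cohomology of line bundles on a fourfold. We also show that for exact monads \eqref{conj1} survives as an inequality for all $k$. In section \ref{sec3} we apply the formulas to complete intersections in projective space and to toric hypersurfaces. Section \ref{sec4} gives the counterexamples, with proofs of smoothness and stability.

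\section{The Duality}\label{sec2}

\subsection{General procedure}
Let $Y$ be a smooth complex projective fourfold with $H^i(\cO_Y)=0$ for $i>0$. Put $S=-K_Y$ and let $\cM=\{G=0\}$ with $G\in H^0(Y,S)$. In a GLSM, $Y$ is cut out by the constraints that take no part in the exchange. The bundle $\cV$, with $c_1(\cV)=0$, is the cohomology of a monad
\begin{equation}\label{monad}
0\to\cO^{\oplus r}\xrightarrow{E}B=\bigoplus_a\cO(N_a)\xrightarrow{F}C=\bigoplus_l\cO(M_l)\to0
\end{equation}
on $\cM$, where $N_a,M_l\in\operatorname{Pic}Y$. As in \cite{Ra}, the monad is called exact if $r=0$. In this language the procedure of \cite{BR} (see also \cite[section 2.2.2]{AF}) reads as follows.

\medskip\noindent{\bf The procedure:}
\begin{enumerate}
\item Select $N_1$, $N_2$ and $M=M_1$, and put
\[
L_i=M-N_i\,,\qquad \beta=L_1+L_2-S\,,\qquad \tN=M-\beta\,.
\]
Let $B'$ and $C'$ be the sums of the remaining summands of $B$ and $C$. We call the summands of $B'$, $C'$ and $\cO^{\oplus r}$ spectators.
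\item Form the $\IP^1$-bundle over $Y$ with coordinates $y_0,y_1$ of classes $(1;0)$ and $(1;\beta)$. The first entry is the new $U(1)$ charge. With $f_i\in H^0(Y,L_i)$ and $g_i\in H^0(Y,L_i-\beta)$, set
\[
\tM=\{\,y_0f_1+y_1g_1=y_0f_2+y_1g_2=0\,\}\,.
\]
\item Define $\tV$ by a monad on $\tM$ with the same $r$ and with
\[
\widetilde B=\cO(1;M-S)\oplus\cO(0;\tN)\oplus B'\,,\qquad \widetilde C=\cO(1;M)\oplus C'\,.
\]
\end{enumerate}
The tuple $(f_1,f_2,g_1,g_2)$ is a section of
\[
U=\cO(L_1)\oplus\cO(L_2)\oplus\cO(S-L_2)\oplus\cO(S-L_1)\,,\qquad U^*(S)\cong U\,.
\]
By a \emph{smooth pair} we mean that $\cM$ and $\tM$ are smooth threefolds, that this section vanishes transversally, say at $\mu$ points, and that in both monads $E$ is injective and $F$ surjective on every fibre. The projection $\pi:\tM\to Y$ is then a small resolution of
\[
\cM_0=\{\Delta=0\}\,,\qquad \Delta=f_1g_2-f_2g_1\in H^0(Y,S)\,,
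\]
which has $\mu$ nodes. The coefficients of the two models may be chosen independently. The quadratic anomaly condition is not used before section \ref{sec4}.

\subsection{The difference of the spectra}
Treat $\cV=B-C-\cO^{\oplus r}$ as a formal sum of line bundles. Expand $\cV^*$ and $\End\cV=\cV\otimes\cV^*$ accordingly, and do the same for $\tV$. The direct image on $Y$ of each line bundle $\cL$ that occurs has a resolution $0\to P_1\to P_0$:
\begin{equation}\label{res}
\begin{array}{|c||c|c|}
\hline
\cL&P_1&P_0\\\hline
\cO_\cM(D),\ \cO(0;D)&\cO(D-S)&\cO(D)\\
\cO(1;D)&\bigoplus_i\cO(D-L_i)&\cO(D)\oplus\cO(D-\beta)\\
\cO(-1;D)&\cO(D-S)\oplus\cO(D-S+\beta)&\bigoplus_i\cO(D+\beta-L_i)\\\hline
\end{array}
\end{equation}
To see this, push the Koszul resolution of $\tM$ down to $Y$. On the $\IP^1$-bundle, $\cO(1;0)$ has direct image $\cO\oplus\cO(-\beta)$, while $\cO(-2;0)$ and $\cO(-3;0)$ have first direct images $\cO(\beta)$ and $\cO(\beta)\oplus\cO(2\beta)$. The resulting maps $P_1\to P_0$ have determinant $\pm\Delta$. They are therefore injective, and $\cL$ has no higher direct images.

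Let $\phi_\cL:H^2(Y,P_1)\to H^2(Y,P_0)$ be the induced map. We define
\[
\kappa(\cL)=\tfrac12\left(\dim\ker\phi_\cL+\dim\operatorname{coker}\phi_\cL\right)
\]
and extend $\kappa$ additively to formal sums. We use the following conditions.
\begin{itemize}
\item[(H1)] In both models $H^1(C)=0$.
\item[(H2)] In both models $H^1(B^*\otimes C)=0$. If $r>0$, then also $H^1(B)=H^1(C)=0$ and the map
\[
\varphi:H^0(B)^{\oplus r}\oplus H^0(B^*\otimes C)\to H^0(C)^{\oplus r},\quad(\dot E,\dot F)\mapsto F\dot E+\dot FE
\]
is onto.
\item[(H3)] $H^1(Y,S)=H^1(Y,U)=H^2(Y,U^*)=0$.
\end{itemize}
A surjectivity condition of this kind is also assumed in \cite{BR}.

\begin{theorem}\label{main}
Consider a smooth pair with $\cV$ and $\tV$ stable. If {\rm(H1)} holds, then
\[
h^1(\tV)-h^1(\cV)=h^1(\tV^*)-h^1(\cV^*)=\kappa(\tV)-\kappa(\cV)\,.
\]
If {\rm(H2)} and {\rm(H3)} hold, then
\[
n_{\mathbf 1}(\tM,\tV)-n_{\mathbf 1}(\cM,\cV)=\kappa(\End\tV)-\kappa(\End\cV)+\sum_{k=0}^4(-1)^kh^2(Y,\Lambda^kU^*)\,.
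\]
\end{theorem}

\begin{proof}
Write $e=h^0-h^1$. Stability is used only through $h^0(\cV)=h^0(\cV^*)=0$ and $h^0(\End\cV)=1$, and likewise for $\tV$.

\medskip\noindent{\bf Step 1: $e$ is additive on the monads.}
The bundle $\End\cV$ is the cohomology of a self-dual complex $K^{-2}\to\dots\to K^2$, with $K^1=B^{\oplus r}\oplus(B^*\otimes C)$ and $K^2=C^{\oplus r}$. Consider the spectral sequence $E_1^{p,q}=H^q(K^p)$. By (H2), $E_2^{p,q}$ vanishes at $(2,0)$, $(1,1)$ and $(2,1)$. By Serre duality it vanishes at $(-2,3)$, $(-1,2)$ and $(-2,2)$.

From $E_2$ on, the rows $q\le1$ therefore consist exactly of the terms of total degree at most one, and no differential connects them to the other rows. Their Euler characteristic gives
\begin{equation}\label{add}
e(\End\cV)=\sum_p(-1)^pe(K^p)\,.
\end{equation}
This is a version of the usual count of monad moduli, cf.\ \cite{AHL}. For the complex \eqref{monad} itself the same argument needs only $H^1(C)=H^2(\cO)=0$. All of this applies equally to $\tV$.

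\medskip\noindent{\bf Step 2: Passing to $Y$.}
Put $\langle\cL\rangle=P_0-P_1$, an element of the group ring $\mathbb Z[\operatorname{Pic}Y]$. On this ring define the additive function $\tau=h^0-h^1+\frac12h^2$. The long exact sequence of \eqref{res} gives $e(\cL)=e(P_0)-e(P_1)-\dim\ker\phi_\cL$, that is,
\begin{equation}\label{etau}
e(\cL)=\tau\langle\cL\rangle-\kappa(\cL)\,.
\end{equation}
Denote the classes $-S,-\beta,-L_i,M$ multiplicatively by $s,u,l_i,m$, so that $l_1l_2=su$. Write $y$ for $\cO(1;0)$ and a star for the dual. If $W$ is the signed sum of the spectators, then $\cV=W+mv$ and $\tV=W+m\tilde v$, where
\[
v=l_1+l_2-1\,,\qquad \tilde v=y(s-1)+u\,.
\]
The table \eqref{res} says that $\langle1\rangle=1-s$, $\langle y\rangle=u-v$ and $\langle y^{-1}\rangle=s(v-u)^*$. Hence
\begin{gather*}
\langle\tilde v\rangle=(1-s)v\,,\qquad\langle\tilde v^*\rangle=(1-s)v^*\,,\\
\langle\tilde v\tilde v^*\rangle=(1-s)\left(1-s-s^{-1}+u^{-1}v+uv^*\right).
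\end{gather*}
In particular $\langle\tV\rangle=\langle\cV\rangle$, and so $\chi(\tV)=\chi(\cV)$. With Step 1, \eqref{etau} and Serre duality, this proves the first formula.

In $\langle\End\tV\rangle-\langle\End\cV\rangle$ all terms containing $W$ cancel. Let
\[
\cK=\sum_k(-1)^k\Lambda^kU^*=\prod_{i=1}^2(1-l_i)(1-s/l_i)\,.
\]
Then $s^{-1}\cK=vv^*-u^{-1}v-uv^*-1+s+s^{-1}$, because both sides expand to
\[
2+s+s^{-1}+u+u^{-1}+\frac{l_1}{l_2}+\frac{l_2}{l_1}-\sum_i\Big(l_i+\frac1{l_i}+\frac s{l_i}+\frac{l_i}s\Big)\,.
\]
Thus $\langle\End\tV\rangle-\langle\End\cV\rangle=\cK-s^{-1}\cK$, and \eqref{add} and \eqref{etau} give
\begin{equation}\label{bundle}
h^1(\End\tV)-h^1(\End\cV)=\kappa(\End\tV)-\kappa(\End\cV)-\tau(\cK-s^{-1}\cK)\,.
\end{equation}

\medskip\noindent{\bf Step 3: The Hodge numbers.}
Let $\delta$ be the dimension of the span of the $\mu$ exceptional curves in $H_2(\tM,\mathbb C)$. We use two standard facts on conifold transitions \cite{Cl,Fr}. First,
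\begin{equation}\label{hodge}
h^{1,1}(\tM)=h^{1,1}(\cM)+\delta\,,\qquad h^{2,1}(\tM)=h^{2,1}(\cM)-\mu+\delta\,.
\end{equation}
Second, the map from $\operatorname{Ext}^1(\Omega_{\cM_0},\cO_{\cM_0})$ to the space $\mathbb C^\mu$ of first order deformations of the nodes has rank $\mu-\delta$.

If $Z$ is the set of nodes, this is the natural map from $\mathbb H^1$ of the complex $d\Delta:T_Y\to\cO(S)$ on $\cM_0$ to the sections of its cokernel $\cO_Z(S)$. We claim that its image is the image of $H^0(Y,S)$. (Compare the defect formulas in \cite{Cl,Cy}.)

Let $0\to\cO^{\oplus3}\to\mathcal A\to T_Y\to0$ be the joint Atiyah extension of $L_1$, $L_2$ and $S$. Local sections of $\mathcal A$ differentiate $f_i$ and $g_i$. Since $H^2(\cO_{\cM_0})=0$, every class in $\mathbb H^1$ lifts to the complex $\mathcal A\to\cO(S)$ on $\cM_0$. By the Leibniz rule this complex maps to $U\to\cO(S)$, given by $(g_2,-g_1,-f_2,f_1)$, which has the same cokernel. By (H3), $H^1(\cM_0,U)=0$. So every class in $\mathbb H^1$ of the last complex comes from $H^0(\cM_0,S)$, and hence from $H^0(Y,S)$. This proves the claim.

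Now resolve $\cO_Z(S)$ by its Koszul complex, with spectral sequence $E_1^{-k,q}=H^q(Y,\Lambda^kU^*(S))$. For $k=0,1,3,4$ the bundles are $\cO(S)$, $U$, $U^*$ and $\cO(-S)$. So $E_1$ vanishes at $(0,1)$, $(-1,1)$, $(-3,2)$, $(-4,2)$ and $(-4,3)$. This excludes every differential from the rows $q\ge2$ to the rows $q\le1$. The only term of the latter rows that survives is $E_\infty^{0,0}$, the image of $H^0(Y,S)$. Therefore
\[
\mu-\delta=e(s^{-1}\cK)=\tau(s^{-1}\cK)-\tfrac12h^2(s^{-1}\cK)\,.
\]
Serre duality on $Y$ exchanges $\cK$ and $s^{-1}\cK$. It gives $h^2(s^{-1}\cK)=h^2(\cK)$ and $\tau(\cK)+\tau(s^{-1}\cK)=\chi(\cO_Z)=\mu$. We obtain
\begin{equation}\label{defect}
\delta=\tau(\cK)+\tfrac12h^2(\cK)\,,\qquad 2\delta-\mu=\tau(\cK-s^{-1}\cK)+h^2(\cK)\,.
\end{equation}
By \eqref{hodge}, $2\delta-\mu$ is the change of $h^{1,1}+h^{2,1}$. Adding it to \eqref{bundle} proves the second formula.
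\end{proof}

The result takes a closed form under one more condition.
\begin{itemize}
\item[(H4)] $H^2(Y,\cdot)$ vanishes on the following classes: all differences of two of $0,N_a,M_l$; the classes $\tN-D$, where $D$ is $0$ or a spectator; and $S$, $\beta$, $\pm L_i$, $\pm(S-L_i)$.
\end{itemize}

\begin{corollary}\label{closed}
Assume {\rm(H4)}. Then the two formulas of Theorem \ref{main} become
\begin{gather}
h^1(\tV)-h^1(\cV)=h^1(\tV^*)-h^1(\cV^*)=h^2(Y,-\tN)\,,\label{f1}\\
n_{\mathbf 1}(\tM,\tV)-n_{\mathbf 1}(\cM,\cV)=2h^2(Y,\beta-S)+2\sum_{a\ge3}h^2(Y,N_a-\tN)\,.\label{f2}
\end{gather}
\end{corollary}

\begin{proof}
Use (H4) and $h^2(Y,D-S)=h^2(Y,-D)$ in \eqref{res}. The only line bundles whose resolution can have second cohomology are
\begin{equation}\label{bad}
\cO(0;\tN-D)\,,\qquad\cO(-1;D+S-M)\,,\qquad\cO(-1;S-\beta)
\end{equation}
and their duals, where $D$ is $0$ or a spectator. For these three, $H^2(P_0)=0$, and $h^2(P_1)$ equals $h^2(D-\tN)$, $h^2(D-\tN)$ and $h^2(\beta-S)$ respectively. For the duals the roles of $P_0$ and $P_1$ are exchanged. In each case $\kappa$ is half of this number.

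The sum $\tV$ contains the first bundle and the dual of the second, with $D=0$. This gives \eqref{f1}.

The sum $\End\tV$ contains the third bundle and its dual once. For each spectator $D$ it contains the first two and their duals, with the sign that $D$ has in $W$. If this sign is negative, one of the first two is a summand of $\widetilde B$ (with $r>0$) or of $\widetilde B^*\otimes\widetilde C$. Its $H^1$ maps onto $H^2(P_1)$, so (H2) forces $h^2(D-\tN)=0$. Finally, (H4) gives $h^2(\cK)=h^2(\beta-S)$, and \eqref{f2} follows.
\end{proof}

The list \eqref{bad} also makes the hypotheses easy to check. Suppose that (H4) holds and that $H^1(Y,P_0)=0$ for the bundles named in (H1) and (H2). Then (H1) holds, and the vanishing conditions in (H2) reduce to
\begin{equation}\label{check}
H^2(Y,M_l-\tN)=0\ \text{ for }l\ge2\,,\qquad H^2(Y,-\tN)=0\ \text{ if }r>0\,.
\end{equation}

\subsection{The dual bundle as a limit}\label{limit}
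For exact monads one half of \eqref{conj1} needs no vanishing conditions. On $\tM$ there are regular sections $\sigma_i=f_i/y_1=-g_i/y_0$. Write $(\lambda,\nu,w)$ for the components of $\widetilde B$, and consider maps
\begin{equation}\label{normal}
\widetilde F(\lambda,\nu,w)=\big(G\lambda+y_1\nu+y_0F'w\,,\ (\theta_1\sigma_2-\theta_2\sigma_1)\lambda+\theta_3\nu+F''w\big)\,.
\end{equation}
Here $G,F',F'',\theta_i$ are defined on $Y$, and $G$ does not vanish at the nodes. If $|S|$ is base point free, a general polynomial map takes this form, with $\theta_1=\theta_2=0$, after a redefinition of $y_1$ and $\nu$. The terms $\theta_1,\theta_2$ allow for non-polynomial maps.

\begin{theorem}\label{flat}
Let $r=0$, and let the dual model of a smooth pair be given by \eqref{normal}. For small $|t|$ there is a flat family of vector bundles $\cV_t$ on $\cM_t=\{\Delta+tG=0\}$ such that $\tV=\pi^*\cV_0$, and such that for $t\ne0$ the model $(\cM_t,\cV_t)$ is smooth and has the initial charges. For all $i,k$ and small $t\neq0$,
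\[
\chi(\Lambda^k\tV)=\chi(\Lambda^k\cV_t)\,,\qquad h^i(\Lambda^k\tV)\ge h^i(\Lambda^k\cV_t)\,.
\]
\end{theorem}

Thus the duality is a transgression in the sense of \cite{CHS}, as was suggested in \cite{BR}. Smoothings of this type appear in \cite{ABG,AGPS}. The proof uses the classical construction of rank two bundles from Pfaffians \cite{Be}.

\begin{proof}
Let the matrix
\[
\begin{pmatrix}0&G&g_1&-f_1\\-G&0&g_2&-f_2\\-g_1&-g_2&0&-t\\f_1&f_2&t&0\end{pmatrix}
\]
act on $(\psi_1,\psi_2,\omega,\nu)\in\cO(N_1)\oplus\cO(N_2)\oplus\cO(M)\oplus\cO(\tN)$. It is skew and nowhere zero, with Pfaffian $-(\Delta+tG)$. It therefore has rank two along the whole family, and its kernel $\cS$ is a rank two bundle. Define $\cV_t$ as the kernel of
\[
\cS\oplus B'\to C\,,\qquad(\psi,\omega,\nu,w)\mapsto(F'w-\omega\,,\ \theta_1\psi_1+\theta_2\psi_2+\theta_3\nu+F''w)\,.
\]
For $t\ne0$ the last two rows of the matrix determine $\omega$ and $\nu$. So $\cS\cong\cO(N_1)\oplus\cO(N_2)$, and we have a monad of the form \eqref{monad}. Since $G\ne0$ at the nodes, $\cM_t$ is smooth for small $t\ne0$.

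For $t=0$ the substitution $\psi=(\sigma_2\lambda,-\sigma_1\lambda)$ maps the rank two bundle
\begin{equation}\label{Stilde}
\widetilde\cS=\{(\lambda,\omega,\nu):\ G\lambda+y_0\omega+y_1\nu=0\}
\end{equation}
into $\pi^*\cS$. It is injective on fibres, because $G,\sigma_1,\sigma_2$ have no common zero. Hence it is an isomorphism. Eliminating $\omega=F'w$ identifies $\pi^*\cV_0$ with $\ker\widetilde F$, fibre by fibre. So $\cS\oplus B'\to C$ is onto at $t=0$, and therefore for small $t$.

By \eqref{res} and the projection formula, $H^i(\tM,\Lambda^k\tV)=H^i(\cM_0,\Lambda^k\cV_0)$. Flatness and upper semicontinuity finish the proof.
\end{proof}

\section{The Landscape}\label{sec3}

\noindent{\bf Complete intersections in projective space:}
If $Y$ is a smooth complete intersection in projective space, no line bundle on it has $H^1$ or $H^2$. Then (H1)--(H4) hold automatically, apart from the condition on $\varphi$, and the right hand sides of \eqref{f1} and \eqref{f2} vanish.

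\begin{corollary}
For such $Y$, every smooth stable pair of exact monads has $h^i(\cV)=h^i(\tV)$ for all $i$ and satisfies \eqref{conj2}. The same holds for $r>0$ if $\varphi$ is onto in both models.
\end{corollary}

There is no restriction on the rank or the charges, and the coefficients need not be generic. In rank three this is the whole conjecture, since $\Lambda^2\cV=\cV^*$.

If the $f_i$ and $g_i$ have positive degree, then $\delta=1$ and the dual bundle has exactly $\mu-2$ additional moduli. In the $SO(10)$ and $SU(5)$ models of \cite{Ra}, $Y$ is a quartic in $\IP^5$ and $\mu=4$. For stable bundles we get
\[
1+89+159=2+86+161\,,\qquad 1+89+288=2+86+290\,.
\]
The decomposition $2+58+318$ printed there for the second model is that of a different dual, in which $Y$ is the quadric and $\mu=32$.

\medskip\noindent{\bf Toric hypersurfaces:}
Let $Y$ be a smooth toric Fano fourfold with invariant prime divisors $D_a$. Monad deformations of $T_\cM$, the models of the hypersurface scan in \cite{BR}, have $N_a=D_a$, $C=\cO(S)$ and $r=h^{1,1}(Y)$. Then $\tN=S-\beta=D_1+D_2$.

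\begin{corollary}\label{toric}
Suppose that $D_1,D_2$ are nef and that $H^2(Y,D_a-D_b)=0$ for all $a,b$. Then every smooth stable pair of this type satisfies \eqref{conj1}. If $\varphi$ is onto in both models, then
\[
n_{\mathbf 1}(\tM,\tV)-n_{\mathbf 1}(\cM,\cV)=2\sum_{a\ge3}h^2(Y,D_a-D_1-D_2)\,.
\]
\end{corollary}

\begin{proof}
For nef $D$, both $D$ and $D-D_a$ have no higher cohomology, by Demazure vanishing and the surjectivity of restriction to $D_a$. Since $S$ is ample, $S$ minus any sum of distinct $D_a$ has no higher cohomology \cite{Mu}. The sequence
\[
0\to\cO(-D_1-D_2)\to\cO(-D_1)\to\cO_{D_2}(-D_1)\to0
\]
then gives $H^i(Y,-D_1-D_2)=0$ for $i\ge2$.

With Serre duality these facts imply (H3), (H4) and \eqref{check}. They also give $H^1=0$ for the relevant summands of $P_0$, which are $0$, $\pm\beta$, $S$, $D_a$, $S-D_a$, $\tN$ and $\tN-D_a$. Now apply Corollary \ref{closed}.
\end{proof}

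\section{Examples of Models with Different Spectra}\label{sec4}

\begin{theorem}
There are smooth, anomaly free pairs of stable bundles with the following spectra, where $n_{\mathbf 1}$ is written as $h^{1,1}+h^{2,1}+h^1(\End\cV)$:
\[
\begin{array}{|l||c|c|}
\hline
&h^\bullet(\cV)&n_{\mathbf 1}\\\hline
E_6\text{, initial}&(0,86,2,0)&2+86+184=272\\
E_6\text{, dual}&(0,86,2,0)&3+78+195=276\\\hline
SO(10)\text{, initial}&(0,84,0,0)&2+83+262=347\\
SO(10)\text{, dual}&(0,85,1,0)&4+67+290=361\\\hline
\end{array}
\]
These numbers do not change under small variations of the equations and the monad maps. Hence both \eqref{conj1} and \eqref{conj2} fail at generic points.
\end{theorem}

We construct one point of each model below. The statement on variations then follows, because smoothness, stability and the surjectivity of $\varphi$ are open conditions, and the counts depend only on the charges.

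In the charge tables the left block lists the coordinates, of charge $Q_i$, and the constraints, of degree $S_j$. The anomaly conditions
\[
\sum Q_i=\sum S_j\,,\quad\sum N_a=\sum M_l\,,\quad\sum M_l^{\otimes2}-\sum N_a^{\otimes2}=\sum S_j^{\otimes2}-\sum Q_i^{\otimes2}
\]
can be read off from them. In both examples $Y$ is a toric $\IP^2$-bundle over $\IP^2$, so no line bundle on $Y$ has $H^1$ or $H^3$. We first record two arguments common to both.

\medskip\noindent{\bf A stability criterion:}
Let a smooth projective threefold be fibred in curves over $\IP^2$. Let $\eta$ be the pullback of a line, $H$ an ample class and $J=m\eta+H$. Call a class $\cL$ \emph{non-negative} if $(\cL\eta^2,\cL\eta H,\cL H^2)\ge(0,0,0)$ in the lexicographic order.

A given bundle $\cV$ embeds in a sum of copies of some $\cO(kH)$. So $c_1(\cF)\eta H$ and $c_1(\cF)H^2$ are bounded above as $\cF$ runs over the subsheaves of $\cV$. Since $J^2=m^2\eta^2+2m\eta H+H^2$, for large $m$ every subsheaf with $c_1(\cF)J^2\ge0$ has non-negative determinant. If $c_1(\cV)=0$, stability for large $m$ therefore follows from
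\begin{equation}\label{hoppe}
H^0(\Lambda^j\cV\otimes\cL^*)=0\,,\qquad0<j<\operatorname{rk}\cV\,,
\end{equation}
for all non-negative $\cL$ that are determinants of subsheaves. This is Hoppe's criterion for an adiabatic polarization.

\medskip\noindent{\bf Sections:}
Both examples have $M=S$ and use the literal exchange of polynomials,
\begin{equation}\label{exch}
\begin{aligned}
F(\psi,w)&=(f_1\psi_1+f_2\psi_2+F'w,\ F''w)\,,\\
\widetilde F(\lambda,\nu,w)&=(G\lambda+y_1\nu+y_0F'w,\ F''w)\,.
\end{aligned}
\end{equation}
None of $-\beta$, $N_a-S$ and $M_l-S$ with $l\geq2$ is effective. By \eqref{res}, a section of $\ker\widetilde F$ therefore has $\lambda=\lambda_0y_0$ with $\lambda_0$ constant, and $\nu,w$ are polynomials with $F''w=0$. Moreover there are $\psi_i\in H^0(Y,N_i)$ with
\[
y_0(\lambda_0G+F'w)+y_1\nu=-\sum_i\psi_i(y_0f_i+y_1g_i)\,.
\]
Comparing coefficients shows that $(\psi,w)$ is a section of $\ker F$, and that it determines $\lambda_0$ and $\nu$. Hence $h^0(\tV)\le h^0(\cV)$.

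In all four models the summands of $B$ are effective and non-trivial, and $H^1(C^*)=0$ by \eqref{res}. So $h^0(\cV^*)=h^0(\tV^*)=0$.

\medskip\noindent{\bf An $SU(3)$-model:}
Let $Y$ be the blow-up of $\IP^4$ along a line, with base coordinates $x_1,x_2,x_3$ and fibre coordinates $z_0,z_1,z_2$. Take a general $G$ and $\cV=T_\cM$, so that $r=2$:
\[
\begin{array}{|cccccc||c|}
\hline
\multicolumn{6}{|c||}{x_i,\ z_j}&\Gamma\\\hline
1&1&1&0&1&1&-5\\0&0&0&1&1&1&-3\\\hline
\end{array}\quad
\begin{array}{|cccccc||c|}
\hline
\multicolumn{6}{|c||}{\Lambda^a}&p\\\hline
1&1&1&0&1&1&-5\\0&0&0&1&1&1&-3\\\hline
\end{array}
\]
This bundle is stable by Yau's theorem. Exchanging $f_i=\partial G/\partial x_i$, $i=1,2$, gives
\[
\begin{array}{|cccccccc||cc|}
\hline
\multicolumn{8}{|c||}{y_0,\ y_1,\ x_i,\ z_j}&\multicolumn{2}{c|}{\Gamma^j}\\\hline
1&1&0&0&0&0&0&0&-1&-1\\0&3&1&1&1&0&1&1&-4&-4\\0&3&0&0&0&1&1&1&-3&-3\\\hline
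\end{array}\quad
\begin{array}{|cccccc||c|}
\hline
\multicolumn{6}{|c||}{\Lambda^a}&p\\\hline
1&0&0&0&0&0&-1\\0&2&1&0&1&1&-5\\0&0&0&1&1&1&-3\\\hline
\end{array}
\]
We choose $(g_1,g_2)=(-x_2,x_1)$ and
\begin{gather*}
\widetilde F=(G,\,y_1,\,y_0\partial_{x_3}G,\,y_0\partial_{z_0}G,\,y_0\partial_{z_1}G,\,y_0\partial_{z_2}G)\,,\\
\widetilde E^1=(-5y_0,0,x_3,0,z_1,z_2)\,,\qquad\widetilde E^2=(-3y_0,0,0,z_0,z_1,z_2)\,.
\end{gather*}

\emph{Smoothness.} The polynomial $\Delta=x_1\partial_{x_1}G+x_2\partial_{x_2}G$ is a general element of degree $S$ in the ideal $(x_1,x_2)$. On the plane $x_1=x_2=0$ the $f_i$ are general cubics, so they meet transversally in $\mu=9$ points.

Blow up this plane. The result $Y'$ is a $\IP^2$-bundle over $\mathbb F_1$. Its anticanonical class is ample, being the sum of the nef and relatively ample class $(3,3)$ and the pullback of an ample class on $\mathbb F_1$. The strict transform $\cM'$ of $\cM_0$ is a general anticanonical divisor, hence smooth, and $\cM'\to\cM_0$ is an isomorphism away from the nodes. It follows that $\tM$ is smooth and isomorphic to $\cM'$ in codimension one. By the Lefschetz theorem, $\operatorname{Pic}\tM$ is generated by $\eta=(0;1,0)$, $\zeta=(0;0,1)$ and the plane $\Pi=\{y_0=0\}$.

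The Euler relations and $\Delta=0$ give $\widetilde F\widetilde E=0$. At a zero of $\widetilde F$ we would have $y_1=0$, so $G$ and all its derivatives would vanish. A linear dependence of $\widetilde E^1$ and $\widetilde E^2$ would force $x_3=y_0=0$, and then $x=0$. So $\tV$ is a vector bundle of rank three.

\emph{Stability.} We check \eqref{hoppe} for $\tV$ and $\Lambda^2\tV=\tV^*$. Neither bundle has sections, since $h^0(T_\cM)=0$. A non-negative class $\cL=q\zeta+k\eta+j\Pi$ falls into one of three cases.

If $q=k=0$ and $j\ge0$, then $\cL$ is effective and we are done.

If $q\ge1$, restrict to a general fibre $\Phi$, which is a plane cubic. The monad gives $0\to K\to\tV|_\Phi\to\cO\to0$, where $K\cong K^*$ is the kernel of the map $\cO(1)^{\oplus3}\to\cO(3)$ defined by the quadrics $\partial_{z_j}G$. These quadrics have no common zero and are linearly independent on $\Phi$. So $H^0(K(-1))=0$, and neither $\tV|_\Phi(-q)$ nor $\tV^*|_\Phi(-q)$ has sections.

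If $q=0$ and $k\ge1$, restrict to $\Pi$. There $y_1$ and $x_3$ do not vanish, $\eta$ is trivial and $\cO(\Pi)|_\Pi=\cO(-3)$. The monad reduces to $\tV|_\Pi=\cO(-3)\oplus T_\Pi$. So neither $\tV(i\Pi)|_\Pi$ nor $\tV^*(i\Pi)|_\Pi$ has sections for $i\ge2$. A section of $\tV\otimes\cL^*$ or $\tV^*\otimes\cL^*$ is thus a section of $\tV(\Pi-k\eta)$ or $\tV^*(\Pi-k\eta)$. It vanishes because $k\eta-\Pi$ is effective.

\emph{The map $\varphi$.} Every monomial $R$ of degree $S$ is divisible by some $x_i$ and by some $z_j$. On $\cM$, varying the corresponding entries of $F$ produces $(R,0)$ and one of $(0,R)$, $(R,R)$. On $\tM$, varying the first entry of $\widetilde F$ produces $y_0(5R,3R)$, and the $z_j$-entry produces $y_0(0,R)$ or $y_0(R,R)$. Varying the second entries of $\widetilde E^1,\widetilde E^2$ produces all multiples of $y_1$. So $\varphi$ is onto in both models.

\emph{The spectrum.} For $q\ge0$ the direct image of $\cO_Y(p,q)$ on $\IP^2$ is $\bigoplus_{j=0}^q\cO(p-j)^{\oplus(j+1)}$, and for $q=-1,-2$ all cohomology vanishes. So Corollary \ref{toric} applies. Only the divisor $z_0=0$ contributes, and the singlet counts differ by
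\[
2h^2(Y,\cO(-2,1))=4\,.
\]
On $\cM$, counting monomials gives $h^0(B)=20$, $h^0(C)=104$, $h^0(\End B)=26$ and $h^0(B^*\otimes C)=382$. Hence $h^{2,1}=104-20+2=86$, and by \eqref{add}
\[
h^1(\End\cV)=1+(382+40)-(26+1+4)-208=184\,.
\]
By \eqref{defect}, $\delta=1$. The remaining entries of the table follow from \eqref{hodge}.

\medskip\noindent{\bf An $SU(4)$-model:}
Let $Y=\IP^2_x\times\IP^2_z$ and $r=0$, with charges
\[
\begin{array}{|c||c|}
\hline
x_i,\ z_j&\Gamma\\\hline
\IP^2&-3\\\IP^2&-3\\\hline
\end{array}\quad
\begin{array}{|cccccc||cc|}
\hline
\multicolumn{6}{|c||}{\Lambda^a}&\multicolumn{2}{c|}{p_l}\\\hline
2&1&1&1&0&0&-3&-2\\0&0&1&1&1&1&-3&-1\\\hline
\end{array}
\]
Here $L_1=(1,3)$, $L_2=(2,3)$, $\beta=(0,3)$ and $\tN=(3,0)$. The dual model is
\begin{gather*}
\begin{array}{|cccccccc||cc|}
\hline
\multicolumn{8}{|c||}{y_0,\ y_1,\ x_i,\ z_j}&\multicolumn{2}{c|}{\Gamma^j}\\\hline
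1&1&0&0&0&0&0&0&-1&-1\\0&0&1&1&1&0&0&0&-1&-2\\0&3&0&0&0&1&1&1&-3&-3\\\hline
\end{array}\\
\begin{array}{|cccccc||cc|}
\hline
\multicolumn{6}{|c||}{\Lambda^a}&\multicolumn{2}{c|}{p_l}\\\hline
1&0&0&0&0&0&-1&0\\0&3&1&1&0&0&-3&-2\\0&0&1&1&1&1&-3&-1\\\hline
\end{array}
\end{gather*}
In \eqref{exch} take $F''=(x_1,x_2,x_3^2,0)$, and let $G,f_i,g_i,F'$ be general. For Fayet-Iliopoulos parameters $\xi^{(1)}>0>\xi^{(2)}$ the D-terms force $x\ne0$ and $(p_1,p_2)\ne0$. Since $F''\neq0$, the F-terms then force $p_1\neq0$. So the phase required by the procedure of \cite{Ra} exists.

\emph{Smoothness.} All linear systems defining $\cM$, $\tM$ and the nodes are base point free. So Bertini's theorem applies, and $\mu=c_4(U)=18$. Put $A_1=x_2F'_1-x_1F'_2$ and $A_2=F'_4$, both of degree $(3,2)$. These are the values of $F'$ on the vectors $(x_2,-x_1,0,0)$ and $(0,0,0,1)$ of $\ker F''$. The five sections $G,f_1,f_2,A_1,A_2$ have no common zero on $Y$. Hence $F$ and $\widetilde F$ are onto everywhere.

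\emph{Vanishing of sections.} In a section of $\cV$, the equation $F''w=0$ gives $w=(\ell_1x_2,-\ell_1x_1,0,\ell_2)$ with $\ell_i$ linear in $z$. The other equation is then a syzygy of degree $(3,3)$ among the five sections above. Twist their exact Koszul complex by $(3,3)$. The term $\Lambda^2$ has no $H^0$, the term $\Lambda^4$ has no $H^2$, and no term has $H^1$ or $H^3$. So there is no such syzygy, and $h^0(\cV)=h^0(\tV)=0$. We already know that $\Lambda^3\cV=\cV^*$ and $\Lambda^3\tV$ have no sections.

For $\Lambda^2$, write either bundle as the kernel of a map $\widehat B\to C=\cO(3,3)\oplus\cO(2,1)$. On $\cM$ take $\widehat B=B$. On $\tM$ take $\widehat B=\widetilde\cS\oplus B'$ as in section \ref{limit}. By \eqref{Stilde}, $\widetilde\cS$ is an extension of $\cO(1;0,0)$ by $\cO(-1;3,0)$. In both cases we have
\[
0\to\operatorname{Sym}^2C^*\to C^*\otimes\widehat B^*\to\Lambda^2\widehat B^*\to\Lambda^2\cV^*\to0\,.
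\]
The bundle $\widehat B$ is filtered by effective non-trivial line bundles, so $H^0(\Lambda^2\widehat B^*)=0$. On $Y$,
\begin{equation}\label{h2}
H^2(\cO(p,q))\ne0\iff(p\le-3,\ q\ge0)\ \text{ or }\ (p\ge0,\ q\le-3)\,.
\end{equation}
With \eqref{res} this gives $H^2(\operatorname{Sym}^2C^*)=0$ and $H^1(C^*\otimes\widehat B^*)=H^2(C\otimes\widehat B)^*=0$. So $\Lambda^2\cV\cong\Lambda^2\cV^*$ has no sections in either model.

\emph{Stability.} Use the fibration over $\IP^2_z$, with $\eta=(0,1)$. Filter either bundle by the subsheaves $\{w=0\}$, $\{w_1=w_2=w_3=0\}$ and $\{w_3=0\}$. The first is $\cO(-3\eta)$, and the three successive quotients embed in $\cO(\eta)$. So every subsheaf has first Chern class $k\eta-R$ with $R$ effective. If this class is non-negative, then $R\eta^2=0$, so $R$ does not dominate the base.

Over any given point, the fibre of $\cM$ is a general plane cubic, and that of $\cM_0$ is a general cubic through the two points $g_1=g_2=0$. Reducible cubics have codimension two in both systems. Hence all fibres of $\cM$ and $\tM$ are curves, and only finitely many are not integral. It follows that $R$ is a pullback. The class is therefore $k'\eta$ with $k'\ge0$, and \eqref{hoppe} follows from the vanishing just proved. Both bundles are stable.

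\emph{The spectrum.} By \eqref{h2}, conditions (H4) and \eqref{check} hold, and so do (H1)--(H3). Since $-\tN=\beta-S=(-3,0)$, formula \eqref{f1} gives the dual model one additional $\mathbf{16}\oplus\overline{\mathbf{16}}$. Formula \eqref{f2} gives it
\[
2h^2(Y,\cO(-3,0))+4h^2(Y,\cO(-3,1))=2+12=14
\]
additional singlets. On the bicubic $\cM$ we have $h^2(\cV)=0$ and
\begin{align*}
h^1(\cV)&=h^0(C)-h^0(B)=117-33=84\,,\\
h^1(\End\cV)&=1+h^0(B^*\otimes C)-h^0(\End B)-h^0(\End C)\\
&=1+312-31-20=262\,.
\end{align*}
By \eqref{defect}, $\delta=2$, so $\tM$ has Hodge numbers $(4,67)$. This completes the table. Geometrically, the antigeneration appears because the divisor $y_0=0$ consists of two disjoint planes, which makes $h^1(\tM,\cO(-1;0,0))=1$.

\section{Conclusions}

For the duality with an additional $U(1)$, and under (H1)--(H3), the change in the numbers of generations, antigenerations and singlets is determined by the middle cohomology of line bundles on $Y$. For complete intersections in projective space this cohomology vanishes, which proves the matching previously seen in examples. In general it does not vanish, and both conjectured equalities fail. The $E_6$ example is of the type covered by the hypersurface scan of \cite{BR}. A mismatch in that class therefore need not come from a singularity, from instability or from a failure of $\varphi$ to be onto.

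Three cases are not settled here. We have not treated exchanges without an additional $U(1)$, such as the $SU(3)$ model of \cite{Ra}, nor singular fourfolds $Y$. For the vector-like states in $\Lambda^2\cV$ at rank four and five we have proved only the inequality of Theorem \ref{flat}.

The counterexamples concern the large radius counts. They do not exclude an equivalence of the conformal field theories. The surplus states are singlets and vector-like pairs, and worldsheet instantons can generate mass terms \cite{AP}. If the two theories are equivalent, then Corollary \ref{closed} says how many more states must be lifted on the dual side than on the initial one. Computing these masses in the two examples would be a sharp test of the duality.

\begin{thebibliography}{99}
\bibitem{Wi} E.~Witten, \emph{Phases of $N=2$ theories in two dimensions}, Nucl.\ Phys.\ B403 (1993) 159.
\bibitem{DK} J.~Distler and S.~Kachru, \emph{Duality of $(0,2)$ string vacua}, hep-th/9501111.
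\bibitem{CDG} T.-M.~Chiang, J.~Distler and B.~R.~Greene, \emph{Some features of $(0,2)$ moduli space}, hep-th/9702030.
\bibitem{Bl} R.~Blumenhagen, \emph{Target space duality for $(0,2)$ compactifications}, hep-th/9707198; \emph{$(0,2)$ target space duality, CICYs and reflexive sheaves}, hep-th/9710021.
\bibitem{BR} R.~Blumenhagen and T.~Rahn, \emph{Landscape study of target space duality of $(0,2)$ heterotic string models}, arXiv:1106.4998.
\bibitem{Ra} T.~Rahn, \emph{Target space dualities of heterotic grand unified theories}, arXiv:1111.0491.
\bibitem{AF} L.~B.~Anderson and H.~Feng, \emph{New evidence for $(0,2)$ target space duality}, arXiv:1607.04628.
\bibitem{ABG} L.~B.~Anderson, C.~R.~Brodie and J.~Gray, \emph{Branes and bundles through conifold transitions and dualities in heterotic string theory}, arXiv:2211.05804.
\bibitem{AGPS} L.~B.~Anderson, J.~Gray, S.~A.~Patil and C.~Scanlon, \emph{Mapping moduli across heterotic conifolds}, arXiv:2512.18124.
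\bibitem{AHL} L.~B.~Anderson, Y.-H.~He and A.~Lukas, \emph{Monad bundles in heterotic string compactifications}, arXiv:0805.2875.
\bibitem{Cl} C.~H.~Clemens, \emph{Double solids}, Adv.\ Math.\ 47 (1983) 107.
\bibitem{Fr} R.~Friedman, \emph{Simultaneous resolution of threefold double points}, Math.\ Ann.\ 274 (1986) 671.
\bibitem{Cy} S.~Cynk, \emph{Defect of a nodal hypersurface}, Manuscripta Math.\ 104 (2001) 325.
\bibitem{CHS} P.~Candelas, X.~de la Ossa, Y.-H.~He and B.~Szendr\H{o}i, \emph{Triadophilia: a special corner in the landscape}, arXiv:0706.3134.
\bibitem{Be} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math.\ J.\ 48 (2000) 39.
\bibitem{Mu} M.~Musta\c{t}\u{a}, \emph{Vanishing theorems on toric varieties}, Tohoku Math.\ J.\ 54 (2002) 451.
\bibitem{AP} P.~S.~Aspinwall and M.~R.~Plesser, \emph{Elusive worldsheet instantons in heterotic string compactifications}, arXiv:1106.2998.
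\end{thebibliography}

\end{document}
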